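\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sJ}{\mathscr{J}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\image}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sHom}{\operatorname{\mathscr{H}om}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

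\title{Multiplier ideals and alterations via characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal excellent noetherian $\bQ$-scheme admitting a dualizing complex. McDonald proved that the de Fernex--Hacon multiplier ideal of a pair $(X,I)$ can be recovered from the maps $\pi_*\omega_Y\to\cO_X$ attached to regular alterations $\pi\colon Y\to X$. We give a short proof in the same generality. These maps are the twists of the field trace by elements integral over the anticanonical algebra. One containment is then read off from an equation of integral dependence, and the other comes from extracting a root of a general pluri-anticanonical section.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral, normal, excellent, noetherian $\bQ$-scheme admitting a dualizing complex. The classical multiplier ideal \cite{Laz04} is defined only after choosing a boundary $\Delta$ that makes $K_X+\Delta$ a $\bQ$-Cartier divisor. De Fernex and Hacon \cite{dFH09} removed this choice by working with the sheaves $\cO_X(-mK_X)$, and Blickle, Schwede and Tucker \cite{BST15} showed that the classical ideal is the image of a trace map from a regular alteration. Motivated by the description of rational singularities through splittings \cite{Kov00,Bha12}, McDonald connected these two constructions.

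\begin{thm}[{\cite[Theorem 1.1]{McD23}}]\label{main}
With $X$ as above, let $I=\prod\sJ_k^{a_k}$ be a formal product of nonzero ideal sheaves with rational exponents $a_k\geq0$, and let $L$ be an algebraic closure of $K(X)$. Then the de Fernex--Hacon multiplier ideal is
\[
\sJ(X,I)=\sum_{\pi\colon Y\to X}\image\Bigl(\sHom_X(\pi_*\omega_Y,\cO_X)\otimes_{\cO_X}\pi_*\omega_Y(-E_Y)\xrightarrow{\ \mathrm{ev}\ }\cO_X\Bigr).
\]
The sum is over the log regular alterations of $(X,I)$ with $K(Y)\subseteq L$, and $E_Y=\sum a_kE_k$, where $\sJ_k\cO_Y=\cO_Y(-E_k)$.
\end{thm}

We read $\omega_Y(-E_Y)$ as $\cO_Y(\lceil K_Y-E_Y\rceil)$. Rounding down gives the same sum, as we check in Remark \ref{rounding}. The theorem has since been used to identify the test ideal of a closure operation in characteristic zero \cite{EMRS25}.

The only earlier proof that we know is the one in \cite{McD23}. For the containment $\subseteq$, it constructs compatible boundaries on excellent schemes and applies \cite[Theorem 8.1]{BST15}. Most of its work goes into $\supseteq$. There one passes to a Galois cover, replaces a given section by a general pluri-anticanonical section on the cover, and compares that section with its norm on an equivariant log resolution.

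The purpose of this note is to give a simpler proof, based on the following observation.

\begin{lemma}\label{preview}
Suppose $X=\Spec R$, and let $Y\to X$ be an alteration with $Y$ normal. The $R$-linear maps $\Gamma(Y,\omega_Y)\to R$ are exactly the maps $s\mapsto\Tr_{Y/X}(hs)$ for which $h\in K(Y)$ satisfies an equation
\begin{equation}\label{integral}
h^n+c_1h^{n-1}+\dots+c_n=0\qquad\text{with }c_i\in R(-iK_X).
\end{equation}
\end{lemma}

The norm of $h$ sees only the average of the orders of vanishing of its conjugates. Equation \eqref{integral}, which one can take to be the characteristic polynomial, bounds each of them from below. This gives $\supseteq$ for every $h$ directly. For $\subseteq$, the single equation $h^m=g$ suffices, with $g\in R(-mK_X)$ general. Neither direction needs a boundary, a Galois closure, an equivariant resolution or a vanishing theorem. The outside inputs are log resolutions, two standard formulas from duality theory, and Bertini's theorem over a field.

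The same argument shows that one alteration is enough, which gives a splitting criterion for klt type in the spirit of \cite[Corollary 1.4]{McD23}.

\begin{cor}\label{single}
There is a finite extension $F_0\subseteq L$ of $K(X)$ such that every summand in Theorem \ref{main} with $F_0\subseteq K(Y)$ equals $\sJ(X,I)$. For any such $Y$, the pair $(X,I)$ has klt type if and only if, locally on $X$, some map $\pi_*\omega_Y\to\cO_X$ restricts to a split surjection on $\pi_*\omega_Y(-E_Y)$.
\end{cor}

Several ingredients are not new. Writing a map as $\Tr(h\,\cdot)$ with $h$ an anticanonical section on a finite cover is a step of McDonald's proof \cite[Lemma 2.18]{McD23}. The use of a general member of $|-mK_X|$ goes back to \cite[Theorem 5.4]{dFH09}. Bounding a root by the coefficients of its equation is classical in the theory of integral closure, and the resulting inequality \eqref{bound} is closely related to the compatibility of nef envelopes with finite pullback \cite[Proposition 2.19]{BdFF12}. Lemmas \ref{change} and \ref{bertini} are known, and we prove them so that the argument is complete for excellent schemes. We do not treat the positive characteristic results of \cite{McD23}.

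\section{Characteristic zero}

\subsection*{Preliminaries}

Let $X$, $I$ and $L$ be as in Theorem \ref{main}, and put $F=K(X)$. An \emph{alteration} is a proper, surjective, generically finite morphism $Y\to X$ with $Y$ normal and integral, together with an $F$-embedding $K(Y)\subseteq L$. Morphisms of alterations are required to respect these embeddings. Suppose $Y$ and $W$ are alterations with $K(W)\subseteq K(Y)$. Normalizing the closure of the graph of $Y\dashrightarrow W$ gives an alteration $V$ that maps to both and has $K(V)=K(Y)$. We call $V$ their \emph{join}.

\begin{definition}
An alteration $Y$ is a \emph{log regular alteration} of $(X,I)$ if it is a log resolution of the pullback of $I$ to the normalization of $X$ in $K(Y)$. In particular, $Y$ is regular, each $\sJ_k\cO_Y=\cO_Y(-E_k)$ is invertible, and $E_Y=\sum a_kE_k$ has simple normal crossing (snc) support.
\end{definition}

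Log resolutions exist in our setting \cite[Theorem 2.3.6]{Tem08}, so every finite extension of $F$ in $L$ is the function field of a log regular alteration. We define $E_V$ by the same formula on any alteration $V$ where the $\sJ_k$ become invertible. This is compatible with pullback.

Shift the dualizing complex $\omega_X^\bullet$ so that it is generically in degree zero, and fix an embedding of $\omega_X=\mathcal H^0(\omega_X^\bullet)$ into $F$. For an alteration $\pi\colon Y\to X$, the generic stalk of $\omega_Y=\mathcal H^0(\pi^!\omega_X^\bullet)$ is $\Hom_F(K(Y),F)$. We identify it with $K(Y)$ by means of the field trace $\Tr_{Y/X}$. This determines a divisor $K_Y$ with $\omega_Y=\cO_Y(K_Y)\subseteq K(Y)$.

For a morphism of alterations $f\colon V\to W$, we use the usual descriptions of $f^!$ for finite maps and for local complete intersections \cite[Chapter III, \S\S6--9]{Har66}, in the following form.

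\begin{itemize}
\item[(A)] \emph{Finite duality.} Let $\fp$ be a codimension one point of $W$, and let $z$ be a local equation of $K_W$ at $\fp$. Then $f$ is finite over $\cO_{W,\fp}$. If $S$ is the integral closure of $\cO_{W,\fp}$ in $K(V)$, then
\[
(f_*\omega_V)_\fp=z^{-1}S^*,\qquad\text{where }S^*=\{s\in K(V):\Tr_{V/W}(sS)\subseteq\cO_{W,\fp}\}.
\]
In particular, $\Tr_{V/W}(f_*\omega_V)\subseteq\omega_W$.

\item[(B)] \emph{The Jacobian formula.} Suppose $W$ is regular, and let $D$ be a prime divisor on $V$ whose generic point maps to $w$. Write $\cO_{V,D}=P/\fq$, where $P$ is the localization at a prime of a polynomial ring in $N$ variables over $\cO_{W,w}$. Since both rings are regular and $f$ is generically finite, $\fq$ is minimally generated by $N$ elements $p_1,\dots,p_N$. The coefficient of $D$ in $K_V-f^*K_W$ is the order along $D$ of their Jacobian determinant.
\end{itemize}

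We now recall the multiplier ideal. Put $\fa_m=\cO_X(-mK_X)\subseteq F$, so that $\fa_i\fa_j\subseteq\fa_{i+j}$.

\begin{definition}[\cite{dFH09}]\label{multiplier}
For $m\geq1$, let $\mu\colon W\to X$ be a log resolution of $I$ and $\fa_m$. Thus $\fa_m\cO_W=\cO_W(-G)$, and $G$ and $E_W$ are supported on a reduced snc divisor $\Sigma$. Set
\[
\sJ_m(X,I)=\mu_*\cO_W\bigl(\lceil K_W-E_W-\tfrac1mG\rceil\bigr).
\]
This ideal does not depend on $W$ (as also follows from Lemma \ref{change}), and $\sJ_m(X,I)\subseteq\sJ_{mq}(X,I)$ because $\fa_m^q\subseteq\fa_{mq}$. By noetherianity there is a largest $\sJ_m(X,I)$. It is the \emph{multiplier ideal} $\sJ(X,I)$, and $(X,I)$ has \emph{klt type} if it equals $\cO_X$.
\end{definition}

For a $\bQ$-divisor $B$ on an alteration $W$, write
\[
M(W,B)=\Gamma\bigl(W,\cO_W(K_W-\lfloor B\rfloor)\bigr)\subseteq K(W).
\]
This module shrinks as $B$ grows, and $M(W,B+\div h)=h\,M(W,B)$ for $h\in K(W)^\times$. When $X$ is affine, $\sJ_m(X,I)=M(W,E_W+\frac1mG)$ and $\pi_*\omega_Y(-E_Y)=M(Y,E_Y)$.

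The first lemma is the content of \cite[Theorem 8.1]{BST15}. Its second part is a form of the logarithmic ramification formula \cite[Chapter 11]{Iit82}.

\begin{lemma}\label{change}
Let $f\colon V\to W$ be a morphism of alterations with $W$ regular, and let $B$ be a $\bQ$-divisor on $W$.
\begin{enumerate}
\item $\Tr_{V/W}M(V,f^*B)\subseteq M(W,B)$. In particular, $M(V,f^*B)\subseteq M(W,B)$ if $f$ is birational.
\item If $B$ has snc support, then $M(W,B)\subseteq M(V,f^*B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\lfloor f^*B\rfloor\geq f^*\lfloor B\rfloor$, it is enough to twist $\Tr_{V/W}\colon f_*\omega_V\to\omega_W$ by the line bundle $\cO_W(-\lfloor B\rfloor)$.

(2) Sections of $K_W-\lfloor B\rfloor$ pull back to sections of $f^*(K_W-\lfloor B\rfloor)$. So it suffices to show
\[
K_V-f^*K_W\geq\lfloor f^*\{B\}\rfloor,\qquad\text{where }\{B\}=B-\lfloor B\rfloor.
\]
Fix $D$ and $w$ as in (B), and let $x_1,\dots,x_c$ be local equations of the components of $\{B\}$ through $w$. The left side is effective by (B), so we may assume $c\geq1$. In $\cO_{V,D}$, write $x_i=u_it^{e_i}$ with $t$ a uniformizer and $u_i$ a unit, and put $e=\sum e_i$. The coefficient of $D$ on the right is at most $e-1$.

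Choose the presentation in (B) to include variables $T\mapsto t$ and $U_i\mapsto u_i$. The elements $p_i=x_i-U_iT^{e_i}$ lie in $\fq$. Modulo $T$ they become the $x_i$, which are part of a regular system of parameters of $P/(T)$. Hence they are independent in $\fm_P/\fm_P^2$, and they extend to a minimal generating set of $\fq$. Their differentials over $\cO_{W,w}$ are
\[
dp_i=-T^{e_i}\,dU_i-e_iU_iT^{e_i-1}\,dT.
\]
As $dT$ occurs at most once in each nonzero term of $dp_1\wedge\dots\wedge dp_c$, this form is divisible by $T^{e-1}$. Therefore so is the Jacobian determinant.
\end{proof}

The second lemma is a case of \cite[Theorem 10.1 and Remark 10.2]{LM22}. The stratification argument is that of \cite[Theorem 2.17]{BMP+23}.

\begin{lemma}\label{bertini}
Suppose $X$ is local, and let $W$, $G$ and $\Sigma$ be as in Definition \ref{multiplier}. There is a nonzero $g\in\fa_m$ such that $\div_Wg=G+H$, where $H\geq0$ and $H+\Sigma$ is a reduced snc divisor.
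\end{lemma}

\begin{proof}
Generators $g_1,\dots,g_r$ of $\fa_m$ generate the line bundle $\cO_W(-G)$. Partition the closed fiber of $W\to X$ into finitely many locally closed subvarieties $Z$ that are smooth over the residue field, such that each component of $\Sigma$ either contains $Z$ or misses it. By Bertini's theorem for base point free systems in characteristic zero \cite[III.10.9, III.10.9.2]{Har77}, the zero scheme $H$ of a general $\bQ$-linear combination $g$ of the $g_i$ meets each $Z$ in a smooth, possibly empty, divisor.

Let $w\in H$ be a closed point. By properness it lies in the closed fiber, hence in some $Z$. The equation of $H$ has nonzero image in $\fm_{Z,w}/\fm_{Z,w}^2$. The equations of the components of $\Sigma$ through $w$ map to zero there, and they are independent in $\fm_{W,w}/\fm_{W,w}^2$. Thus all these equations together are part of a regular system of parameters at $w$. It is enough to check the snc condition at closed points, so we are done.
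\end{proof}

\subsection*{Results}

We first prove Lemma \ref{preview}, with a bound on the degree of the equation.

\begin{lemma}\label{key}
Let $X=\Spec R$, and let $Y\to X$ be an alteration of degree $d$. Every $R$-linear map $\Gamma(Y,\omega_Y)\to R$ has the form $\Tr_{Y/X}(h\,\cdot)$ for some $h\in K(Y)$ satisfying an equation \eqref{integral} with $n=d$. Conversely, if $h\in K(Y)$ satisfies an equation \eqref{integral} of any degree, then $\Tr_{Y/X}(h\,\cdot)$ maps $\Gamma(Y,\omega_Y)$ into $R$.
\end{lemma}

\begin{proof}
We have $\Gamma(Y,\omega_Y)\otimes_RF=K(Y)$, and the trace form is nondegenerate. Hence every $R$-linear map $\Gamma(Y,\omega_Y)\to F$ is $\Tr_{Y/X}(h\,\cdot)$ for some $h\in K(Y)$.

Let $\fp$ be a height one prime of $R$, and take $z$ and $S$ as in (A), so that $(\fa_i)_\fp=z^iR_\fp$. Since $S$ is finite and free over $R_\fp$, we have $S^{**}=S$. By (A),
\[
\Tr_{Y/X}\bigl(h\,\Gamma(Y,\omega_Y)_\fp\bigr)\subseteq R_\fp\iff h/z\in S.
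\]
As $R$ is normal, the map lands in $R$ exactly when $h/z\in S$ for every $\fp$.

If $h$ satisfies \eqref{integral}, dividing by $z^n$ shows that $h/z\in S$. Conversely, suppose $h/z\in S$ for every $\fp$, and let $T^d+c_1T^{d-1}+\dots+c_d$ be the characteristic polynomial of $h$ over $F$. The characteristic polynomial of $h/z$ has coefficients $c_i/z^i$. These lie in $R_\fp$ because $h/z$ acts on the free module $S$. Thus $c_i\in\bigcap_\fp(\fa_i)_\fp=\fa_i$.
\end{proof}

Each containment in Theorem \ref{main} now follows from one chain of inclusions.

\begin{prop}\label{lower}
Let $X=\Spec R$ be local. There is an element $h\in L$ with the following property. For every log regular alteration $Y$ with $h\in K(Y)$, the map $\phi=\Tr_{Y/X}(h\,\cdot)$ sends $\Gamma(Y,\omega_Y)$ into $R$, and
\[
\sJ(X,I)\subseteq\phi\bigl(M(Y,E_Y)\bigr).
\]
\end{prop}

\begin{proof}
Choose $m\geq2$ with $\sJ(X,I)=\sJ_m(X,I)$. Take $W$ and $G$ as in Definition \ref{multiplier}, take $g$ and $H$ as in Lemma \ref{bertini}, and let $h\in L$ be an $m$-th root of $g$. The equation $h^m-g=0$ has the form \eqref{integral}, so $\phi$ maps $\Gamma(Y,\omega_Y)$ into $R$ by Lemma \ref{key}.

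The divisor $B=E_W+\frac1m\div_Wg$ has snc support. It has the same round-down as $E_W+\frac1mG$, because $m\geq2$ and $H$ is reduced with no component in $\Sigma$. On the join $V$ of $Y$ and $W$, it pulls back to $E_V+\div_Vh$. Applying Lemma \ref{change}(2) to $V\to W$, and then Lemma \ref{change}(1) to the birational map $V\to Y$, we get
\[
\sJ(X,I)=M(W,B)\subseteq M(V,E_V+\div_Vh)=h\,M(V,E_V)\subseteq h\,M(Y,E_Y).
\]
Now apply $\Tr_{Y/X}$. On $\sJ(X,I)\subseteq F$ it is multiplication by the unit $[K(Y):F]$, so $\sJ(X,I)\subseteq\phi(M(Y,E_Y))$.
\end{proof}

\begin{prop}\label{upper}
Let $X=\Spec R$, and let $Y$ be a log regular alteration of degree $d$. For every $R$-linear map $\phi\colon\Gamma(Y,\omega_Y)\to R$,
\[
\phi\bigl(M(Y,E_Y)\bigr)\subseteq\sJ_{d!}(X,I)\subseteq\sJ(X,I).
\]
\end{prop}

\begin{proof}
We may assume $\phi\neq0$. By Lemma \ref{key}, $\phi=\Tr_{Y/X}(h\,\cdot)$, where $h\neq0$ and
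\[
h^d+c_1h^{d-1}+\dots+c_d=0,\qquad c_i\in\fa_i.
\]
Put $m=d!$, take $W$ and $G$ as in Definition \ref{multiplier}, and let $f\colon V\to W$ be the map from the join of $Y$ and $W$. We claim that
\begin{equation}\label{bound}
\div_Vh\geq\tfrac1mf^*G.
\end{equation}
Let $D$ be a prime divisor on $V$. The term $h^d$ cannot have strictly smaller order along $D$ than all the other terms of the equation. So $i\ord_Dh\geq\ord_Dc_i$ for some $i$. Since $c_i^{m/i}\in\fa_m$, it follows that
\[
m\ord_Dh\geq\ord_D\bigl(c_i^{m/i}\bigr)\geq\ord_Df^*G,
\]
which proves the claim.

By Lemma \ref{change}(2) for $V\to Y$, followed by \eqref{bound},
\[
h\,M(Y,E_Y)\subseteq h\,M(V,E_V)=M(V,E_V+\div_Vh)\subseteq M\bigl(V,f^*(E_W+\tfrac1mG)\bigr).
\]
By Lemma \ref{change}(1), the map $\Tr_{Y/X}=\Tr_{V/W}$ carries the last module into $M(W,E_W+\frac1mG)=\sJ_m(X,I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
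Write $\ft_Y\subseteq\cO_X$ for the summand attached to $Y$, and fix $x\in X$. The formation of $\ft_Y$ and of $\sJ(X,I)$ commutes with base change to $\Spec\cO_{X,x}$. This base change preserves log regular alterations and their function fields. Proposition \ref{upper} therefore gives $(\ft_Y)_x\subseteq\sJ(X,I)_x$ for every $Y$.

For the other containment, let $h\in L$ be given by Proposition \ref{lower} for $\cO_{X,x}$. Choose a log regular alteration $Y$ of the whole of $X$ with $h\in K(Y)$. Then $\sJ(X,I)_x\subseteq(\ft_Y)_x$.
\end{proof}

\begin{remark}\label{rounding}
The theorem also holds if $\omega_Y(-E_Y)$ is read as $\cO_Y(\lfloor K_Y-E_Y\rfloor)$. The summands can only shrink, so only the last step of the proof needs attention. Let $q$ be a common denominator of the $a_k$. Choose $K(Y)$ to contain, besides $h$, a $q$-th root of each member of a finite generating set of each $(\sJ_k)_x$. Over $\Spec\cO_{X,x}$, all coefficients of the $E_k$ are then divisible by $q$. So $E_Y$ is integral there, and the two readings agree.
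\end{remark}

We finish with the corollary.

\begin{proof}[Proof of Corollary \ref{single}]
We first check that $\ft_Y\subseteq\ft_{Y'}$ whenever $K(Y)\subseteq K(Y')$. We may assume $X$ is affine. Lemma \ref{change}, applied to the join, gives $M(Y,E_Y)\subseteq M(Y',E_{Y'})$. By Lemma \ref{key}, an element $h$ that defines a map on $\Gamma(Y,\omega_Y)$ also defines one on $\Gamma(Y',\omega_{Y'})$. On $K(Y)$ the two maps differ by the unit $[K(Y'):K(Y)]$, and the inclusion follows.

By Theorem \ref{main} and noetherianity, $\sJ(X,I)$ is the sum of finitely many $\ft_Y$. Take $F_0$ to be the compositum of their function fields. The last assertion holds because a sum of ideals in a local ring is the unit ideal only if one of them is, and a surjection onto $\cO_X$ splits locally.
\end{proof}

\end{document}
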